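\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\bsq}{\hfill$\Box$\medskip}

\title{\bf The law of the maximal occupation time of a set\\ for transient random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the largest number of visits paid by time $n$ to a translate of a finite set $A\subset\Z^d$. Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and Shi found the limit of $M_n/\log n$ for symmetric transient walks with finite variances. We find the asymptotic distribution of $M_n$ for every irreducible transient walk in dimension $d\ge2$, without symmetry or moment assumptions. One formula gives a discrete Gumbel law and sharp asymptotics for both tails. The almost sure upper and lower classes are also characterized. In dimension one the first order limit persists, but $M_n$ need not be tight around any centering.
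\end{abstract}

\section{Introduction}

Let $X_n$, $n\ge0$, be a transient random walk in $\Z^d$, $d\ge1$, with $X_0=0$. Throughout, the walk is irreducible: every point can be reached with positive probability. Fix a finite nonempty set $A\subset\Z^d$ and put
\[
\mu^X_n(B)=\sum_{j=0}^n\one_B(X_j),\qquad M_n=\sup_{x\in\Z^d}\mu^X_n(x+A).
\]
With $q_k(x)=\PP(X_k=x)$, define for $s\ge0$ the discounted Green's function and its restriction to $A$,
\[
G_s(x)=\sum_{k=0}^\infty e^{-sk}q_k(x),\qquad G_{A,s}(a,b)=G_s(b-a),\quad a,b\in A.
\]
Let $\La_A(s)$ be the Perron eigenvalue of $G_{A,s}$, and write $G=G_0$, $\La_A=\La_A(0)$. Let $\phi,\psi$ be positive right and left eigenvectors of $G_{A,0}$ with $\sum_a\phi(a)\psi(a)=1$. Set
\[
\rho=1-\frac1{\La_A},\qquad \rho_n=1-\frac1{\La_A(1/n)},\qquad \theta=\log\frac1\rho,\qquad
\kappa=\frac1{\La_A}\sum_{a\in A}\phi(a)\sum_{a\in A}\psi(a).
\]

Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and Shi \cite[Theorem 1.1]{CFRRS} proved that $M_n/\log n\to1/\theta$ a.s.\ when the walk is symmetric and has finite second moments. To describe the distribution of $M_n$ we need, for integer levels $u$,
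\[
\la(n,u)=\kappa n\rho_n^u,\qquad N_u=\min\{n\ge1:\la(n,u)\ge1\},
\]
and two measures of the weight of long returns,
\[
r(n)=G(0)-G_{1/n}(0),\qquad
\delta(n)=\sup_{t\ge n}\sum_{k\ge1}\frac kt\,e^{-k/t}q_k(0)\le r(n).
\]
Both decrease to $0$. We say that (P) holds if $r(n)=O(n^{-c})$ for some $c>0$. This is always so for $d\ge3$, because by Lemma \ref{fourier}
\begin{equation}\label{rn}
r(n)=O(n^{-1/2})\ \ (d=3),\qquad O(n^{-1}\log n)\ \ (d=4),\qquad O(n^{-1})\ \ (d\ge5).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$, or let $d=1$ and assume {\rm(P)}. Then $\delta(n)\log n\to0$. If $n,u\to\infty$ in such a way that $u\delta(n)\to0$, in particular if $u=O(\log n)$, then
\begin{equation}\label{law}
-\log\PP(M_n\le u)\sim\kappa\,n\,\rho_{n\wedge N_u}^{\,u}.
\end{equation}
Moreover,
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\ \sup_{u\ge0}\big|\PP(M_n\le u)-\exp(-\kappa n\rho_n^u)\big|=0.
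\end{equation}
\end{theorem}

For $n=o(N_u)$, (\ref{law}) is the upper tail estimate $\PP(M_n>u)\sim\kappa n\rho_n^u$. For $n\ge N_u$ it says that $\PP(M_n\le u)=\exp(-(1+o(1))n/N_u)$, however large $n$ is. By (\ref{gumbel}), $M_n-\log n/\log(1/\rho_n)$ is tight. In the plane $\rho_n$ cannot in general be replaced by $\rho$; see Section \ref{examples}. In higher dimensions it can, and we obtain the exact range of validity of the simpler formula.

\begin{corollary}\label{cor}
Assume {\rm(P)}, for instance $d\ge3$, and let $n,u\to\infty$. Then
\begin{equation}\label{law3}
-\log\PP(M_n\le u)\sim\kappa n\rho^u
\end{equation}
holds if and only if $u\,r(n)\to0$. In particular it holds for $u=o(\sqrt n)$ if $d=3$, for $u=o(n/\log n)$ if $d=4$, and for $u=o(n)$ if $d\ge5$.
\end{corollary}

For $A=\{0\}$ we have $\kappa=\gamma$ and $\rho=1-\gamma$, where $\gamma=1/G(0)$ is the escape probability. The closest earlier results concern this set and the simple random walk in $d\ge3$. In that case Li and Zheng \cite{LZ1,LZ2} proved (\ref{law3}) for $u=\beta\theta^{-1}\log n+O(1)$ with fixed $\beta>0$, and noted the corresponding moderate deviations and Gumbel law. Their lower bound for $\PP(M_n\le u)$ is the subject of \cite{LZ2} and rests on a loop-pruning construction. They expect, without proving it, that their results extend to walks of finite range. Our proof of the lower bound is different. Earlier, Jego \cite{Jego} obtained a randomly shifted Gumbel law for the continuous-time simple random walk stopped on leaving a large box.

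We turn to almost sure behavior. The first order result of \cite{CFRRS} needs no hypothesis, and the two maxima considered there are eventually equal.

\begin{theorem}\label{lln}
For every $d\ge1$, almost surely $M_n/\log n\to1/\theta$, and
$\max_{m\le n}\mu^X_n(X_m+A)=M_n$ for all large $n$.
\end{theorem}

\begin{theorem}\label{tests}
Let $d\ge2$, or let $d=1$ and assume {\rm(P)}.

{\rm(i)} If $u_n\uparrow\infty$ are positive integers, then $\PP(M_n>u_n\text{ i.o.})$ is $0$ or $1$ according as $\sum_n\rho_n^{u_n}$ converges or diverges.

{\rm(ii)} For any positive integers $n_u$, the probability that $M_{n_u}\le u$ for infinitely many $u$ is $0$ or $1$ according as $\sum_u\PP(M_{n_u}\le u)$ converges or diverges. In particular, $\tau_u=\min\{n:M_n>u\}$ satisfies $\limsup_u\tau_u/(N_u\log u)=1$ a.s.

{\rm(iii)} Under {\rm(P)} the two series may be replaced by $\sum_n\rho^{u_n}$ and $\sum_u\exp(-\kappa n_u\rho^u)$, and a.s.
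\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{\theta M_n-\log n}{\log\log n}=1,\qquad
\liminf_{n\to\infty}\big(\theta M_n-\log n+\log\log\log n\big)=\log\kappa.
\end{equation}
\end{theorem}

With $n_u=\min\{n:u_n\ge u\}$, the event in (ii) is $\{M_n\le u_n\text{ i.o.}\}$, so (ii) describes the lower classes. For planar walks without (P) we do not have an explicit form of that series. The tests resemble those for maxima of independent variables \cite{RS}. For the simple random walk and $A=\{0\}$, (\ref{lil}) sharpens the theorem of Erd\H os and Taylor \cite{ET} and the lower bounds $\theta M_n\ge\log n-C\log\log n$ of R\'ev\'esz \cite{Rev} and of Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR}.

On the line, (P) holds for example when the steps are bounded and have nonzero mean. Some condition is needed there.

\begin{theorem}\label{counter}
There is an irreducible walk in $\Z$ with $\E|X_1|<\infty$ and $\E X_1>0$ such that, for $A=\{0\}$, the sequence $M_n-b_n$ is not tight for any choice of constants $b_n$.
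\end{theorem}

Section \ref{local} leads to the Localization Lemma \ref{loc}, which gives the upper tail. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{secmain}, and Theorems \ref{lln} and \ref{tests} in Section \ref{secas}. Section \ref{examples} contains examples and the proof of Theorem \ref{counter}.

\section{Localization for discounted occupation measures}\label{local}

Positive constants $c,C$ may depend on the walk and on $A$, and may change from line to line. We write $\PP^a$ for the law of the walk started at $a$. Inequalities between matrices or vectors are entrywise.

The first lemma shows that in the plane transience alone forces a rate of decay.

\begin{lemma}\label{fourier}
Let $I(s)=s\sum_yG_s(y)^2$. Then $-s\,\partial_sG_s(y)\le I(s)$ for all $y$ and $s>0$. If $d\ge3$, then (\ref{rn}) holds. If $d=2$, then $I(s)=o(1/\log(1/s))$ as $s\to0$, and hence $\delta(n)\log n\to0$.
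\end{lemma}

\pf{Lemma \ref{fourier}}
The first claim follows from the Cauchy--Schwarz inequality and
\begin{equation}\label{conv}
\sum_k(k+1)e^{-sk}q_k(y)=\sum_xG_s(x)G_s(y-x).
\end{equation}
Let $\Psi(p)=1-\E e^{ip\cdot X_1}$. Since the steps generate $\Z^d$, we have $\re\Psi(p)\ge c|p|^2$ on $[-\pi,\pi]^d$ \cite[P7.5]{Spitzer}. All integrals below are over this cube. The Fourier transform of $G_s$ is $(1-e^{-s}+e^{-s}\Psi)^{-1}$, and $\re\Psi\ge0$, so Parseval's identity gives
\begin{equation}\label{pars}
I(s)\le C\int\frac{s\,dp}{(s+|\Psi(p)|)^2},\qquad 0<s\le1.
\end{equation}
Thus $I(s)$ is $O(s^{1/2})$, $O(s\log(1/s))$ or $O(s)$ for $d=3$, $d=4$ or $d\ge5$. As $r(n)\le\int_0^{1/n}I(s)\,ds/s$, this proves (\ref{rn}).

Let $d=2$. Fourier inversion and Fatou's lemma give $\int\re(1/\Psi)\,dp\le(2\pi)^2G(0)<\infty$. Therefore $1/|\Psi|$ is integrable over the set
\[
\mathcal G=\{p\ne0:\re\Psi(p)\ge|\Psi(p)|/2\}.
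\]
Take expectations in $1-z^2=2(1-z)-(1-z)^2$ with $z=e^{ip\cdot X_1}$. Since $\E|1-z|^2=2\re\Psi(p)$,
\[
|\Psi(2p)|\le2|\Psi(p)|+2\re\Psi(p).
\]
So doubling $p$ multiplies $|\Psi|$ by at most $4$, and by at most $3$ if $p\notin\mathcal G$.

Let $U_s=\{p:|\Psi(p)|\le s\}\subset\{|p|\le C\sqrt s\}$ and $K=\lfloor\frac14\log_2(1/s)\rfloor$, with $s$ small. For $p\in U_s$ and $k\le K$ we have $|2^kp|\le Cs^{1/4}$. If at least half of the points $2^kp$, $0\le k<K$, lie outside $\mathcal G$, then
\[
c4^K|p|^2\le|\Psi(2^Kp)|\le4^K(3/4)^{K/2}s,
\]
so that $|p|^2\le Cs^{1+c}$. Hence, with $|\cdot|$ denoting area,
\[
\frac K2\big(|U_s|-Cs^{1+c}\big)\le\sum_{k<K}4^{-k}|\mathcal G\cap2^kU_s|
\le\frac{4s}3\int_{\mathcal G\cap\{|p|\le Cs^{1/4}\}}\frac{dp}{|\Psi(p)|}=o(s).
\]
The second inequality holds because $p\in2^kU_s$ implies $4^{-k}\le s/|\Psi(p)|$. Thus $|U_s|=o(s/\log(1/s))$. By (\ref{pars}), $I(s)\le C\sum_{j\ge0}|U_{2^js}|/(4^js)$. The terms with $2^j\le s^{-1/2}$ contribute $o(1/\log(1/s))$. The others contribute $O(\sqrt s)$, since $|U_t|\le Ct$ for all $t$.
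\bsq

Let $S_u$ be the $u$-th time $k\ge1$ at which $X_k\in A$, and define
\[
Q_s(a,b)=\E^a\big(e^{-sS_1};\,S_1<\infty,\ X_{S_1}=b\big),\qquad a,b\in A.
\]
By the strong Markov property, $\E^a(e^{-sS_u};S_u<\infty)=Q_s^u\one(a)$ and $G_{A,s}=\sum_kQ_s^k$. So $Q_s$ is irreducible, its Perron eigenvalue is $\rho(s)=1-1/\La_A(s)$, and its Perron vectors $\phi_s,\psi_s$ are those of $G_{A,s}$. In particular
\begin{equation}\label{crude}
\PP^a(S_u<\infty)\le C\rho^u.
\end{equation}

\begin{lemma}\label{spec}
There is $n_0$ such that for $m\ge n\ge n_0$, $u\ge1$ and $a\in A$,
\begin{gather}
Q_{1/n}^u=\rho_n^u\big(\phi\psi^T+O(r(n)+e^{-cu})\big),\label{PF}\\
\PP^a(S_u\le n)\le C\rho_n^u,\qquad \E^a\big(S_ue^{-S_u/n};S_u<\infty\big)\le Cu\delta(n)\,n\rho_n^u,\label{Su}\\
0\le\log(\rho_m/\rho_n)\le C\delta(n)\log(m/n),\qquad c\,r(n)\le\rho-\rho_n\le Cr(n).\label{slow}
\end{gather}
\end{lemma}

\pf{Lemma \ref{spec}}
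For $a,b\in A$ choose $j$ with $q_j(a-b)>0$. Then $\PP^a(S_1=k,X_k=b)\le q_k(b-a)\le Cq_{k+j}(0)$. Hence for $0<s\le1$
\begin{equation}\label{Qs}
0\le Q_0-Q_s\le Cr(1/s),\qquad 0\le-sQ_s'\le C\delta(1/s).
\end{equation}

Take a shortest loop of positive probability. Translate it so that its lexicographically smallest point is the lexicographically largest point $a$ of $A$. It then visits $A$ exactly once, so $Q_0(a,a)>0$ and $Q_0$ is aperiodic. By the Perron--Frobenius theorem \cite[Chapter 1]{Seneta}, $\rho$ is simple and all other eigenvalues of $Q_0$ have smaller modulus. Under a small perturbation of the matrix, the gap persists and the eigenvalue and its projection are Lipschitz \cite[Chapter II]{Kato}. With (\ref{Qs}) this gives (\ref{PF}) and $\rho-\rho_n\le Cr(n)$. It also lets us take $\phi_s,\psi_s$ bounded above and below for $s\le1/n_0$, with $\psi_s^T\phi_s=1$.

The first bound in (\ref{Su}) follows from $\PP^a(S_u\le n)\le eQ_{1/n}^u\one(a)$. The second follows on differentiating $Q_s^u\one$ by the product rule and using (\ref{Qs}). Integrating $\rho'(s)=\psi_s^TQ_s'\phi_s$ gives the first part of (\ref{slow}). Finally $G_{A,0}\ge G_{A,1/n}+r(n)\,\mathrm{Id}$, so $\La_A\ge\La_A(1/n)+r(n)$.
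\bsq

We next consider two translates. For the walk started at $a$ and killed with probability $1-e^{-s}$ before each step, consider the probability that $A$ and $y+A$ both receive more than $u$ visits. Let $J_s(y,u)$ be its maximum over $a\in A$, and put $w_s(y)=\sqrt{G_s(y)G_s(-y)}$. The following lemma plays the role of the two-point estimate of \cite{CFRRS}, as used in \cite{CFR,LZ1}.

\begin{lemma}\label{pair}
We have $w_0(y)\to0$ as $|y|\to\infty$. There are $R$ and $C_1\ge1$ such that for $|y|>R$, $0\le s\le1/n_0$ and $u\ge1$,
\begin{equation}\label{far}
J_s(y,u)\le C\big(G_s(y)+G_s(-y)\big)\rho(s)^{2u}e^{C_1uw_s(y)}.
\end{equation}
Furthermore,
\begin{equation}\label{near}
\sup_{y\ne0}J_0(y,u)\le C\rho^ue^{-cu}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{pair}}
For $y\neq0$, $w_0(y)^2/G(0)^2$ is the probability that the walk visits $y$ and later visits $0$. Only finitely many sites are visited before the last visit to $0$, so this probability tends to $0$.

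Let $B=A\cup(y+A)$, with $y$ so large that the union is disjoint. The discounted return matrix of $B$ has four blocks. The diagonal blocks are at most $Q_s$. By irreducibility, the entries of the other two are at most $CG_s(y)$ and $CG_s(-y)$.

Record the visits to $B$ as a word, writing $0$ for $A$ and $1$ for $y+A$. Stop as soon as both letters have occurred more than $u$ times. The word begins with $0$, has some length $m+1\ge2u+2$, and has some number $k\ge1$ of changes of letter. Its last letter occurs exactly $u+1$ times, so the position of the last change is determined by $m$ and the other changes. There are thus at most $m^{k-1}/(k-1)!$ such words. Applying the blocks successively to $\phi_s$ shows that each has probability at most
\[
C^k\rho(s)^mG_s(y)^{\lceil k/2\rceil}G_s(-y)^{\lfloor k/2\rfloor}
\le C^k\rho(s)^m\big(G_s(y)+G_s(-y)\big)w_s(y)^{k-1}.
\]
Summing over $k$ gives $C(G_s(y)+G_s(-y))(\rho(s)e^{Cw_s(y)})^m$. For large $R$ we have $\rho e^{Cw_0(y)}\le\sqrt\rho$ when $|y|>R$, and summing over $m\ge2u+1$ proves (\ref{far}).

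By (\ref{far}), the bound in (\ref{near}) holds uniformly outside a finite set. It remains to prove it for a fixed $y\ne0$. We use a convexity argument in the manner of Kingman \cite{King}. Let $\widetilde Q$ be the undiscounted return matrix of $B$. Let $f_0(z)$ be the $\PP^z$-expectation of $\phi$ at the first point of $A$ visited, time $0$ included, with value $0$ if $A$ is never visited. Put $f_1(z)=f_0(z-y)$, $V_0=\one_A$, $V_1=\one_{y+A}$ and $V=(V_0+V_1)/2$. Then $f_i>0$ and $\widetilde Qf_i=\rho^{V_i}f_i$ on $B$. By Cauchy--Schwarz, $f=\sqrt{f_0f_1}$ satisfies $\widetilde Qf\le\rho^Vf$.

Suppose equality held everywhere on $B$. Then
\[
\frac{f_0(z')}{f_1(z')}=\rho^{V_0(z)-V_1(z)}\frac{f_0(z)}{f_1(z)}\qquad\text{whenever }\widetilde Q(z,z')>0.
\]
So every loop of positive probability would visit $A$ and $y+A$ equally often. By translation it would visit all the sets $ky+A$, $k\in\Z$, equally often. This is impossible for a loop that meets $A$.

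The irreducible matrix $\rho^{-V(z)}\widetilde Q(z,z')$ therefore has spectral radius less than $1$. So does $t^{V(z)}\widetilde Q(z,z')$ for some $t>1/\rho$. Hence $\E^at^{\sum_kV(X_k)}<\infty$, and Markov's inequality gives $J_0(y,u)\le Ct^{-u}$.
\bsq

Let $Z=Z(n,u)$ be the number of $x$ with $\mu^X_n(x+A)>u$.

\begin{lemma}[The Localization Lemma]\label{loc}
Let $d\ge2$, or let $d=1$ and assume {\rm(P)}. Write $\la=\la(n,u)$ and $\Delta=u\delta(n)+r(n)+e^{-cu}$. For all large $n$ and all $u\ge1$,
\begin{gather}
\E Z=\la(1+O(\Delta)),\qquad \E Z\le\la\big(1+O(r(n)+e^{-cu})\big),\label{first}\\
\E Z(Z-1)\le C\la(\la+e^{-cu}),\label{second}\\
\PP(M_n>u)=\la\big(1+O(\Delta+\la)\big).\label{tail}
\end{gather}
If moreover $n=m\ell$ with integers $m,\ell$, then
\begin{equation}\label{cross}
0\le\PP(M_\ell\le u)^m-\PP(M_n\le u)\le Cm\,u\delta(n)\la.
\end{equation}
\end{lemma}

\pf{Lemma \ref{loc}}
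Put $s=1/n$. By time reversal, the translate $X_t-a+A$ is visited for the first time at time $t$ with probability
\[
e_t(a)=1-\sum_b\PP^b(S_1\le t,\ X_{S_1}=a).
\]
This decreases to $e_\infty(a)=1-\sum_bQ_0(b,a)$. Since $\min(k,n+1)\le Cn(1-e^{-k/n})$, (\ref{Qs}) gives $\sum_{t\le n}(e_t(a)-e_\infty(a))\le Cn\,r(n)$. Hence, by (\ref{Su}),
\[
\E Z=\sum_a\sum_{t=0}^ne_t(a)\PP^a(S_u\le n-t)=\sum_ae_\infty(a)\,\E^a(n+1-S_u)^++O(r(n)\la).
\]
For integers $k\ge1$,
\[
|(n+1-k)^+-ne^{-k/n}|\le Cke^{-k/n},\qquad (n+1-k)^+\le ne^{1/n}e^{-k/n}.
\]
Also $\sum_ae_\infty(a)\phi(a)\sum_b\psi(b)=\kappa$ and $r(n)\ge c/n$. So (\ref{first}) follows from (\ref{PF}) and (\ref{Su}).

For the second moment, apply the Markov property at the first visit to either of the two translates. The killed walk survives $n$ steps with probability $1/e$, so
\[
\E Z(Z-1)\le Cn\sum_{y\ne0}J_s(y,u)\le Cn\rho^ue^{-cu}+Cn\rho_n^{2u}\Sigma,\qquad
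\Sigma=\sum_{|y|>R}G_s(y)e^{C_1uw_s(y)}.
\]
Here we have fixed a small $\ep>0$ and enlarged $R$ so that $C_1w_0(y)\le\ep$ for $|y|>R$. As $\rho_n\to\rho$, the first term is at most $C\la e^{-cu}$ with a smaller $c$. If $u\ge3\theta^{-1}\log n$, then $\sum_yG_s(y)\le n+1$ gives $\rho^u\Sigma\le Ce^{-cu}$, and (\ref{second}) follows. It remains to show that $\Sigma\le Cn$ when $u<3\theta^{-1}\log n$. In that case $e^{\ep u}\le n^{3\ep/\theta}$.

Assume (P) first. The points with $w_s(y)\le1/u$ contribute $O(n)$ to $\Sigma$. By (\ref{conv}), $\sum_yw_s(y)^2\le G(0)+n\delta(n)\le Cn^{1-c}$. So there are at most $Cu^2n^{1-c}$ other points, and each contributes at most $G(0)n^{3\ep/\theta}$. This suffices if $\ep$ is small.

Now let $d=2$. Since $w_s(y)\le\max(G_s(y),G_s(-y))$,
\[
\Sigma\le2\sum_yh(G_s(y)),\qquad h(g)=g\exp\{u\min(C_1g,\ep)\}.
\]
For $0\le j\le j_0=\lfloor\frac12\log n\rfloor$ put $D_j=\{y:G_{e^j/n}(y)>1/u\}$. These sets decrease, and $|D_j|\le2une^{-j}$. By Lemma \ref{fourier}, for large $n$ we have $C_1uI(t)\le1/2$ for all $t\le n^{-1/2}$. Integrating the derivative bound of that lemma, we obtain
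\[
G_s(y)\le\frac1u+\frac j{2C_1u},\qquad y\notin D_j.
\]
So the complement of $D_0$ contributes $O(n)$, the set $D_{j-1}\setminus D_j$ contributes at most $Cn(1+j)e^{-j/2}$, and $D_{j_0}$ contributes at most $Cun^{1/2+3\ep/\theta}$. Again $\Sigma\le Cn$. This proves (\ref{second}), and (\ref{tail}) follows from $\E Z-\E Z(Z-1)\le\PP(Z\ge1)\le\E Z$.

Call a closed time interval \emph{light} if no translate of $A$ is visited more than $u$ times in it. For intervals with disjoint interiors these events are independent. The difference in (\ref{cross}) is thus the probability that all the intervals $[(i-1)\ell,i\ell]$, $1\le i\le m$, are light while $[0,n]$ is not. On that event some translate is first entered at a time in some $[(i-1)\ell,i\ell)$, and its $u$-th return falls in $(i\ell,n]$. The probability of this is at most
\[
m\sum_a\sum_{j=1}^\ell\PP^a(j<S_u\le n)\le m\sum_a\E^a(S_u;S_u\le n),
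\]
and (\ref{Su}) gives (\ref{cross}).
\bsq

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section the hypothesis of Theorem \ref{main} is in force. By Lemma \ref{fourier} or (P), $\delta(n)\log n\to0$. Since $\rho_n\uparrow\rho$, we have $\log N_u\sim\theta u$, and so $u\delta(tN_u)\to0$ for each $t>0$. From (\ref{slow}) and the definition of $N_u$ it follows that, as $u\to\infty$,
\begin{equation}\label{N}
\la(n,u)\to t\quad\text{if }n/N_u\to t\in[0,\infty],\qquad\text{and}\qquad N_u/N_{u+1}\to\rho.
\end{equation}
The cases $t=0$ and $t=\infty$ follow from the others, because $\la(n,u)$ increases with $n$.

The main task is a lower bound for $\PP(M_n\le u)$ when $n$ is much larger than $N_u$. We make the walk advance in one coordinate, so that distant parts of the path cannot meet the same translate. The idea resembles the concatenation of bridges for self-avoiding walks \cite{HW}. Exact bridges would be too costly, but the next lemma supplies approximate ones at a universal cost. Its truncation scale is of the kind used by Pruitt \cite{Pruitt}.

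For a real sequence $\xi$, let $F_L=\max_{0\le j\le k\le L}(\xi_j-\xi_k)$ be its largest fall up to time $L$. Let $\osc[j,k]$ be the difference between its maximum and minimum on $[j,k]$.

\begin{lemma}\label{bridge}
There is an absolute constant $\alpha\in(0,1)$ with the following property. Let $\xi$ be a real random walk with $\xi_0=0$ and $\PP(\xi_1\ne0)>0$. There are numbers $H=H(L)\to\infty$ such that for each large $L$, after replacing $\xi$ by $-\xi$ if necessary,
\[
\PP(\xi_L\ge\alpha H,\ F_L\le H)\ge\alpha,\qquad
\E\min(\osc[0,\ell]/H,1)\le6\sqrt{\ell/L}\quad(\ell\le L).
\]
\end{lemma}

\pf{Lemma \ref{bridge}}
Choose $D>0$ with $\E\min(\xi_1^2/D^2,1)=1/L$. Then $D\to\infty$ with $L$. Let $\eta=\max(-D,\min(\xi_1,D))$, and let $Y_k$ be the sum of the first $k$ steps clipped in this way. Choose the sign so that $\E\eta\ge0$, and put $x=L\,\PP(\xi_1<-D)\le1$.

Let $\PP'$ be the law conditioned on none of the first $L$ steps being less than $-D$. This event has probability at least $1/4$. With $b=L\,\E'\eta$ we have
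\[
b\ge L\,\E\eta+xD,\qquad (1-x)D^2\le L\,\E'\eta^2\le D^2.
\]
Therefore $\E'Y_L^2\ge(1-x)D^2+b^2/2\ge(D^2+b^2)/4$. The centered steps are bounded by $2D$ and have total variance at most $D^2$, so $\E'Y_L^4\le C(D+b)^4$ with an absolute $C$. By H\"older's inequality, $\E'|Y_L|\ge c(D+b)$. As $\E'Y_L\ge0$, also $\E'Y_L^+\ge c(D+b)/2$. The Paley--Zygmund inequality now gives an absolute $c_1>0$ with
\[
\PP'\big(Y_L\ge c_1(D+b)\big)\ge c_1.
\]
Under $\PP'$ the difference $\xi_k-Y_k$ is nondecreasing. Hence $\xi_L\ge Y_L$ and $F_L\le2\max_{k\le L}|Y_k-kb/L|$. By Kolmogorov's inequality, $\PP'(F_L>tD)\le4/t^2$. Take $t=\sqrt{8/c_1}$ and $H=t(D+b)$. The first claim follows with $\alpha=\min(c_1/t,c_1/8)$.

Under $\PP$, one of the first $\ell$ steps is clipped with probability at most $\ell/L$. The drift of $Y$ over this time is at most $b\ell/L$. By Doob's inequality its centered part has expected oscillation at most $4D\sqrt{\ell/L}$. This gives the second claim.
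\bsq

\begin{lemma}\label{both}
For each $\ep>0$, all large $u$ and all $n\ge0$,
\[
(1-\ep)\frac n{N_u}-\ep\le-\log\PP(M_n\le u)\le(1+\ep)\frac n{N_u}.
\]
\end{lemma}

\pf{Lemma \ref{both}}
Write $N=N_u$ and $f(n)=\PP(M_n\le u)$. Then $f$ is nonincreasing and $f(kn)\le f(n)^k$. Let $\ell=\lceil tN\rceil$ with $t$ small. By (\ref{tail}) and (\ref{N}), $f(\ell)\le\exp(-(1-Ct)\ell/N)$ for large $u$. Since $f(n)\le f(\ell)^{\lfloor n/\ell\rfloor}$, the left inequality follows.

For the right inequality it suffices to find $L$ such that
\begin{equation}\label{goal}
f(kL)\ge e^{-(1+\ep)kL/N}\qquad\text{for all large }k,
\end{equation}
because $f(n)^{jL}\ge f(jnL)$ for every $j$. Fix $K\ge1$ with $1+\log(4/\alpha)\le\ep K$. We shall take an integer $m$ large depending on $K$, and then $u$ large depending on both. Put $\ell=\lceil KN/m\rceil$ and $L=m\ell\ge KN$. Call the intervals $[(i-1)\ell,i\ell]$ \emph{pieces} and the intervals $[(i-1)L,iL]$ \emph{blocks}. By (\ref{tail}) and (\ref{N}),
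\begin{equation}\label{piece}
1-f(\ell)\le2K/m\le1/2,\qquad f(\ell)^m\ge e^{-K-1}.
\end{equation}
Apply Lemma \ref{bridge} to the first coordinate of $X$, and let $\xi$ be that coordinate with the chosen sign. Let $\mathcal E$ be the event that all pieces of $[0,L]$ are light, $\xi_L\ge\alpha H/2$ and $F_L\le2H$.

\medskip\noindent{\it Step 1: $\PP(\mathcal E)\ge p:=\frac\alpha2e^{-K-1}$.}
Start with an unconditioned path on $[0,L]$. In each piece that is not light, replace the steps by an independent sample conditioned to be light. The new path has the law of the walk conditioned on all its pieces being light.

Let $W$ be the sum, over the replaced pieces, of the absolute value of the old increment of $\xi$ and the oscillation of the new piece. The replacement changes $\xi_L$ by at most $W$. It also increases $F_L$ by at most $W$. To see this, take a time interval and move inward any endpoint that lies inside a replaced piece. The new increment over the original interval and the old increment over the shortened one differ by at most $W$.

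If $[0,\ell]$ is not light, there are $t\le\ell$ and $a\in A$ such that the $u$-th return to $X_t-a+A$ after time $t$ occurs at a time $\sigma\le\ell$. Then
\[
|\xi_\ell|\le\osc[0,t]+\diam A+\osc[\sigma,\sigma+\ell].
\]
The first term is independent of the event $\{\sigma\le\ell\}$. The strong Markov property applies to the last term. Summing over $t$ and $a$, and using (\ref{Su}) and Lemma \ref{bridge}, we get
\[
\E\big(\min(|\xi_\ell|/H,1);\ M_\ell>u\big)\le C\la(\ell,u)\big(m^{-1/2}+H^{-1}\big).
\]
For a new piece, the mean of $\min(\osc/H,1)$ is at most $6m^{-1/2}/f(\ell)$. With (\ref{piece}) and $\la(\ell,u)\to K/m$, this gives
\[
\E\min(W/H,1)\le CK\big(m^{-1/2}+H^{-1}\big).
\]
The right side is at most $\alpha^2/4$ for large $m$ and $u$, and then $\PP(W>\alpha H/2)\le\alpha/2$. By Lemma \ref{bridge}, the new path belongs to $\mathcal E$ with probability at least $\alpha/2$. Together with (\ref{piece}) this completes Step 1.

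\medskip\noindent{\it Step 2: concatenation.}
Let $\PP^*$ be the law conditioned on the steps of each of the first $k$ blocks satisfying $\mathcal E$. The blocks are still independent under $\PP^*$. If $t$ lies in block $i$ and $t'$ in block $i'>i$, then
\[
\xi_{t'}-\xi_t\ge(i'-i-1)\alpha H/2-4H.
\]
Let $b=\lceil10/\alpha\rceil+2$ and $k\ge b$. Once $H\ge\diam A$, all visits to any one translate up to time $kL$ fall within $b$ consecutive blocks. Let $B_i$ be the event that the union of blocks $i,\dots,i+b-1$ is not light. If none of the $B_i$, $i\le k-b+1$, occurs, then $M_{kL}\le u$. By (\ref{cross}),
\[
\PP^*(B_i)\le p^{-b}\big(f(\ell)^{bm}-f(bL)\big)\le Cp^{-b}bm\,u\delta(bL)\la(bL,u).
\]
This tends to $0$ as $u\to\infty$, uniformly in $i$ and $k$.

We now use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. It states that if each of $k$ events is independent of the family of all but at most $D$ of the others, and has probability at most $x(1-x)^D$, then with probability at least $(1-x)^k$ none occurs. Take $x=1/2$ and $D=2b$. For large $u$ we obtain
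\[
f(kL)\ge(p/2)^k\ge e^{-(1+\ep)Kk},
\]
which implies (\ref{goal}).
\bsq

\pf{Theorem \ref{main}}
By passing to subsequences we may assume that $n/N_u\to t\in[0,\infty]$. If $t=0$, then $\la(n,u)\to0$ and $\Delta\to0$, so (\ref{law}) follows from (\ref{tail}). If $t>0$, both sides of (\ref{law}) are asymptotic to $n/N_u$, by Lemma \ref{both} and (\ref{N}).

For (\ref{gumbel}), take any sequence $u=u(n)$ and pass to subsequences again. If $u\to\infty$ and $n/N_u\to t\in[0,\infty]$, both terms tend to $e^{-t}$. If $u$ is bounded, both tend to $0$; for the first term, apply Lemma \ref{both} at a larger fixed level.
\bsq

\pf{Corollary \ref{cor}}
Under (P), $u\,r(N_u)\to0$. If also $u\,r(n)\to0$, then $u\delta(n)\to0$ and $\rho_{n\wedge N_u}^u\sim\rho^u$ by (\ref{slow}). So (\ref{law3}) follows from (\ref{law}).

Suppose instead that $u\,r(n)\ge c>0$ along a subsequence. Then $u$ grows at least like a power of $n$, so $n\rho^u\to0$. By the second part of (\ref{first}) and the lower bound for $\rho-\rho_n$ in (\ref{slow}),
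\[
\PP(M_n>u)\le(1+o(1))\,\kappa n\rho^ue^{-c'u\,r(n)}
\]
with $c'>0$. Hence (\ref{law3}) fails.
\bsq

\section{Proof of Theorems \ref{lln} and \ref{tests}}\label{secas}

\pf{Theorem \ref{lln}}
The limit is obtained by the block method of \cite{ET,CFRRS}. By (\ref{crude}), $\PP(M_n>u)\le Cn\rho^u$. The Borel--Cantelli lemma along $n=2^j$ and monotonicity give $\limsup M_n/\log n\le1/\theta$.

Restrict $Q_0$ to excursions of duration at most $T$, and let $\rho^{(T)}$ be the spectral radius of the resulting matrix. Then $\rho^{(T)}\to\rho$ as $T\to\infty$. The largest row sum of a nonnegative matrix is at least its spectral radius, so $\max_a\PP^a(S_u\le uT)\ge(\rho^{(T)})^u$. Using disjoint intervals of length $uT$,
\[
\PP(M_n\le u)\le\exp\big\{-\lfloor n/(uT)\rfloor(\rho^{(T)})^u\big\}.
\]
For $u=\lfloor(1-\ep)\theta^{-1}\log n\rfloor$ and large $T$ this is summable in $n$. The limit follows.

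Now restrict $Q_0$ to excursions that avoid $0$ at times $1,\dots,S_1$. By irreducibility this lowers some entry, so the new spectral radius is less than some $\rho^*<\rho$. Consider the event that for some $n\le2^{j+1}$ there is $x\notin\{X_0,\dots,X_n\}$ with $\mu^X_n(x+A)>u$. Its probability is at most $C2^j(\rho^*)^u$. This is summable for $u=\lfloor(1-\ep)\theta^{-1}\log2^j\rfloor$ and small $\ep$. So for large $n$ every $x$ attaining $M_n$ belongs to $\{X_0,\dots,X_n\}$.
\bsq

\pf{Theorem \ref{tests}}
(i) Replacing $u_n$ by $\min(u_n,\lceil3\theta^{-1}\log n\rceil)$ affects neither the convergence of the series nor, by Theorem \ref{lln}, the probability. Put $v_j=u_{2^j}=O(j)$. By (\ref{slow}), $\rho_n^{v_j}\asymp\rho_{2^j}^{v_j}$ for $2^{j-1}\le n\le2^{j+1}$. So the series converges if and only if $\sum_j\la(2^j,v_j)$ does.

If it converges, then $\sum_j\PP(M_{2^{j+1}}>v_j)<\infty$ by (\ref{first}), and $M_n\le u_n$ eventually. If it diverges, consider the independent events that $[2^{j-1},2^j]$ is not light at level $v_j$. By (\ref{first}), (\ref{second}) and $\PP(Z\ge1)\ge(\E Z)^2/\E Z^2$, their probabilities are at least $c\min(1,\la(2^j,v_j))$ for large $j$. So infinitely many of them occur.

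(ii) Let $E_u=\{M_{n_u}\le u\}$ and $x_u=n_u/N_u$. Only the case $\sum\PP(E_u)=\infty$ needs proof. Let $\beta=(1+\rho)/2$. Take $u<v$ large, and put $k=v-u$ and $x=\max(x_u,x_v)$. By (\ref{N}), $N_u/N_v\le\beta^k$. By independence,
\begin{equation}\label{EuEv}
\PP(E_u\cap E_v)\le\PP(E_u)\,\PP\big(M_{(n_v-n_u)^+}\le v\big).
\end{equation}

Suppose $x>k$. By Lemma \ref{both}, the right side is at most $C\exp\{-(1-\ep)((1-\beta)x_u+x_v)\}$. Also
\[
(1-\beta)x_u+x_v\ge\min(x_u,x_v)+(1-\beta)x,\qquad \PP(E_u)+\PP(E_v)\ge e^{-(1+\ep)\min(x_u,x_v)}.
\]
For small fixed $\ep$ we conclude that $\PP(E_u\cap E_v)\le C(\PP(E_u)+\PP(E_v))e^{-ck}$.

Suppose $x\le k$. The last factor in (\ref{EuEv}) exceeds $\PP(E_v)$ by at most the probability that some translate entered by time $n_u$ receives more than $v$ visits by time $n_v$. By (\ref{Su}), (\ref{slow}) and (\ref{N}), this is at most
\[
Cn_u\rho_{n_v\vee N_v}^v\le Cn_u(1+x_v)/N_v\le Ck^2\beta^k.
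\]

In both cases $\PP(E_u\cap E_v)\le\PP(E_u)\PP(E_v)+C(\PP(E_u)+\PP(E_v))e^{-ck}$. Hence
\[
\limsup_{m\to\infty}\ \frac{\sum_{u,v\le m}\PP(E_u\cap E_v)}{\big(\sum_{u\le m}\PP(E_u)\big)^2}\le1.
\]
Together with divergence of the series, this implies $\PP(E_u\text{ i.o.})=1$ \cite{KS}. For $n_u=\lceil tN_u\log u\rceil$, Lemma \ref{both} gives $\PP(E_u)=u^{-t+o(1)}$. This proves the statement about $\tau_u$.

(iii) Under (P), $\rho_n^u\sim\rho^u$ for $u=O(\log n)$. This gives the first series, and with it the first half of (\ref{lil}).

For the second series let $x=\kappa n\rho^u\in[1,2\log u]$. Take $m=u$, and let $\ell$ be $\lfloor n/u\rfloor$ or $\lfloor n/u\rfloor+1$. Then $\Delta=O(e^{-cu})$ at time $\ell$, and $\la(\ell,u)=(x/u)(1+O(e^{-cu}))$. By (\ref{tail}) and (\ref{cross}),
\[
\PP(M_{m\ell}\le u)=\exp\big(-x+O(x^2/u)\big)+O(e^{-cu}).
\]
By monotonicity, $\PP(M_n\le u)\sim e^{-x}$ uniformly in this range. Again by monotonicity, both quantities are of order $1$ for $x<1$ and are $O(u^{-2})$ for $x>2\log u$. So the two series converge together.

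Finally, $N_u\sim\rho^{-u}/\kappa$ under (P). We have $M_n=u$ for $\tau_{u-1}\le n<\tau_u$, and $\log\tau_u\sim\theta u$. So the lower limit in (\ref{lil}) equals
\[
\liminf_{u\to\infty}\big(\theta u-\log\tau_u+\log\log u\big)=-\log\limsup_{u\to\infty}\frac{\tau_u\rho^u}{\log u}=\log\kappa.
\]
\bsq

\section{Examples}\label{examples}

{\it Two points.} Let $A=\{0,y\}$ and $t_{\pm y}=G(\pm y)/G(0)$. Then $\phi$ is proportional to $(\sqrt{t_y},\sqrt{t_{-y}})$ and $\psi$ to $(\sqrt{t_{-y}},\sqrt{t_y})$, so
\[
\La_A=\frac{1+\sqrt{t_yt_{-y}}}\gamma,\qquad
\kappa=\frac{(\sqrt{t_y}+\sqrt{t_{-y}})^2}{2\sqrt{t_yt_{-y}}\ \La_A}.
\]

{\it The unit sphere.} For the simple random walk and the $2d$ neighbors of the origin, the Perron vector is constant and $\La_A=2d(1-\gamma)/\gamma$ \cite[Section 4]{CFRRS}. Thus $\kappa=\gamma/(1-\gamma)$.

{\it A planar walk.} By (\ref{gumbel}) and (\ref{slow}), $M_n-\theta^{-1}\log n$ is tight if and only if $r(n)\log n$ is bounded. Take a symmetric walk in $\Z^2$ with $q_1(x)\asymp|x|^{-4}\log^a|x|$ for large $|x|$, where $0<a<1$. Then $\Psi(p)\asymp|p|^2\log^{1+a}(1/|p|)$ near $0$. The walk is transient, and Fourier inversion gives $r(n)\asymp(\log n)^{-a}$. So the true centering lies below $\theta^{-1}\log n$ by an amount of order $(\log n)^{1-a}$.

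\pf{Theorem \ref{counter}}
We choose integers $2\le L_1<L_2<\cdots$ inductively, and put $n_i=2^iL_i$. Let $\nu_j$ give mass $3$ to $1$, mass $1$ to $-1$, and mass $1/n_i$ to $-L_i$ for each $i<j$. The step distribution is proportional to $\nu_\infty$. Its mean is finite and positive. Each $\nu_j$ has total mass between $4$ and $5$, and mean at least $1/5$ after normalization.

Fix $j\ge5$ and write $L=L_j$. Let $F_0$ be the event that none of the first $n_j$ steps is $\le-L$. Let $F_1$ be the event that exactly one of them is, that it equals $-L$, and that it occurs at a time in $(n_j/2,3n_j/4]$. Whatever the later choices, $\PP(F_0)\ge1/2$ and $\PP(F_1)\ge1/40$. Given $F_0$, or given $F_1$ and the time of the jump, the remaining steps are those of a walk $Y$ with step distribution proportional to $\nu_j$.

The law of $Y$ does not depend on $L$. For the rest of the proof $\rho$, $\theta$ and all constants refer to $Y$, with $A=\{0\}$. Let $u=\lfloor\theta^{-1}\log(L\sqrt{\log L})\rfloor$. We claim that as $L\to\infty$,
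\begin{equation}\label{split}
\PP(M_{n_j}>u\mid F_0)\to0,\qquad \PP(M_{n_j}>u+j\mid F_1)\to1.
\end{equation}
Choosing $L_j$ large then gives $\PP(M_{n_j}\le u)\ge1/4$ and $\PP(M_{n_j}>u+j)\ge1/100$, which proves the theorem.

The first probability in (\ref{split}) is at most $(n_j+1)\rho^u\to0$. For the second, let the jump occur at time $t$, let $v$ be the drift of $Y$, and put $z=\lfloor vt-2L/3\rfloor$. Consider the two strands of the path before and after the jump. By the law of large numbers, with probability tending to $1$ uniformly in $t$, each starts to the left of $z$ and ends to the right of $z+L/2$. If continued with fresh steps, neither is then likely to return to $[z,z+L/3]$. Upward steps have size $1$, so each strand enters this interval at $z$. It therefore suffices to show the following for two independent copies $Y^1,Y^2$ of $Y$ started at $0$: with probability tending to $1$, their total number of visits to some $x\in[0,L/3]$ exceeds $u'=u+j$.

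Let $w=\lceil\log^2L\rceil$, and let $\ell^i(x)$ count the visits of $Y^i$ to $x$ before it reaches $x+w$. This variable is geometric, with return probability $\rho-O(e^{-cw})$, since $Y$ has bounded steps and positive drift. Hence $\PP(\ell^i(x)=k)\asymp\rho^k$ for $1\le k\le2u'$. For a small fixed $\ep>0$ let
\[
E_x=\big\{\ell^1(x)+\ell^2(x)>u',\ \ \min(\ell^1(x),\ell^2(x))>(\tfrac12-\ep)u'\big\}.
\]
Then $\PP(E_x)\ge cu'\rho^{u'}$. So the number $Z'$ of $x\in[0,L/3]$ for which $E_x$ occurs has $\E Z'\ge c\sqrt{\log L}$. The events $E_x$ and $E_y$ are independent when $|x-y|\ge w$. For $x\ne y$, (\ref{near}) applied to each copy gives
\[
\PP(E_x\cap E_y)\le C(\rho e^{-c})^{(1-2\ep)u'}\le CL^{-1-c'}
\]
if $\ep$ is small. Thus $\operatorname{Var}Z'\le\E Z'+o(1)$, and Chebyshev's inequality gives $\PP(Z'\ge1)\to1$. This proves (\ref{split}).
\bsq

\end{document}
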